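\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\img}{Im}

\title[Tate duality for local Galois symbols]{A short proof of the Tate duality theorem\\ for local Galois symbols}
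\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a finite extension of $\Q_p$, and let $G_1,G_2$ be extensions of abelian varieties with split semistable reduction by split tori. When $p\geq 5$ or $p\nmid n$, Gazaki determined the annihilator under Tate duality of the image of the Galois symbol $K(k;G_1,G_2)/n\to H^2(k,G_1[n]\otimes G_2[n])$. Her proof rests on the case of good reduction, which she had obtained from integral $p$-adic Hodge theory. We give a short proof of the whole theorem, the case of good reduction included, for all $p$ and $n$. The main observation is that a map of abelian schemes which is surjective on points over $k(\sqrt{\pi})$, with $\pi$ a uniformizer, is surjective on tangent vectors of the special fibers.
\end{abstract}

\maketitle

\section{Introduction}

To semi-abelian varieties $G_1,G_2$ over a field $k$, Somekawa \cite{Som} attached a group $K(k;G_1,G_2)$, which for $G_1=G_2=\G_m$ is the Milnor group $K_2^M(k)$. For $n$ invertible in $k$, cup products of Kummer classes define the \emph{Galois symbol}
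\[s_n:K(k;G_1,G_2)/n\longrightarrow H^2(k,G_1[n]\otimes G_2[n]).\]
This article is about the image of $s_n$ when $k$ is a finite extension of $\Q_p$. We begin with what is known.

\begin{exmp}
For $G_1=G_2=\G_m$ the symbol is bijective \cite{Tate76}. If $G_2=\G_m$ and $G_1$ is the Jacobian of a curve with good reduction, it is surjective by a theorem of Bloch \cite{Bloch}. Surjectivity can fail for bad reduction \cite{Saito}.
\end{exmp}

\begin{exmp}\label{ex:good}
Let $A,B$ be abelian varieties with good reduction, and let $B^\star$ be the dual of $B$. Assume that $p\geq5$ or $p\nmid n$. Gazaki \cite[Theorem 1.1]{GazI} proved that a Galois equivariant homomorphism $A[n]\to B^\star[n]$ annihilates $\img(s_n)$ under Tate duality exactly when it extends to the $n$-torsion of the N\'eron models. She expected this to hold for every $p$.

Ambrosi, Newton and Pagano \cite[\S1.4]{ANP} recently proved a closely related statement, with no condition on $p$, for the geometric $p$-torsion Brauer classes on a product of two elliptic curves. They use prismatic Dieudonn\'e theory and the work of Bright and Newton \cite{BN} on refined Swan conductors.
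\end{exmp}

In \cite{GazII}, following a prediction of Kato, Gazaki combined the results of Tate, Bloch and \cite{GazI} into one theorem on semi-abelian varieties. We prove that theorem directly, without using any of those three results.

\subsection{The filtration on torsion points}
Let $G$ be an extension of an abelian variety with split semistable reduction by a split torus. The Galois module $G[n]$ has a \emph{finite part} and a \emph{toric part},
\[G[n]\supset G[n]^f\supset G[n]^t\supset 0,\qquad G[n]^f/G[n]^t=C[n],\]
where $C$ is the generic fiber of an abelian scheme $\cC$ over $\OO_k$. The dual module $\Hom(G[n],\mu_n)$ carries the orthogonal filtration, with middle quotient $C^\star[n]$. The definitions are recalled in \S\ref{sec:fil}.

\subsection{Statement of the main theorem}

\begin{thm}\label{main}
Let $p$ be any prime, $k$ a finite extension of $\Q_p$ with absolute Galois group $\Gamma_k$, and $n\geq 1$. For $i=1,2$, let $G_i$ be an extension of an abelian variety $A_i$ over $k$ with split semistable reduction by a split torus $T_i$. Under the perfect pairing
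\[\langle\ ,\ \rangle:H^2(k,G_1[n]\otimes G_2[n])\times\Hom_{\Gamma_k}(G_1[n],\Hom(G_2[n],\mu_n))\longrightarrow\Z/n,\]
a homomorphism $g$ annihilates $\img(s_n)$ if and only if
\begin{enumerate}
\item $g$ preserves the filtrations, and
\item the map $\bar g:C_1[n]\to C_2^\star[n]$ induced on the middle quotients extends to a homomorphism $\cC_1[n]\to\cC_2^\star[n]$ of finite flat group schemes over $\OO_k$.
\end{enumerate}
\end{thm}

For $p\geq 5$ or $p\nmid n$, this is the main theorem of \cite{GazII}.

\subsection{An application to generators}
The group $K(k;G_1,G_2)$ involves points over all finite extensions of $k$, but the proof shows that two explicit extensions account for the whole image of $s_n$. For abelian varieties with good reduction one ramified quadratic extension is enough, whatever $n$ is (Corollary \ref{generators}).

\subsection{A remark on the method}
The hard part of the theorem is the necessity of (2). In \cite{GazII} it is deduced from Example \ref{ex:good}. The proof of the latter passes through zero-cycles, a theorem of Saito and Sato on Brauer groups, syntomic cohomology, Faltings' integral crystalline cohomology and Breuil modules.

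We replace all of this by Proposition \ref{key}. The map $\bar g$ defines an extension of abelian varieties $0\to C_2^\star\to X\to C_1\to 0$, and by a classical theorem of Tate, $\bar g$ annihilates the symbols coming from a field $L$ exactly when $X(L)\to C_1(L)$ is onto. For $L=k(\sqrt\pi)$, with $\pi$ a uniformizer of $k$, the ring $\OO_L/\pi$ is the ring of dual numbers. Surjectivity on $L$-points therefore makes the map of N\'eron models smooth, and the N\'eron mapping property, applied to its kernel, extends $\bar g$. The necessity of (1) comes from a single cup product with an unramified character. The results we quote are classical, and are stated in \S\ref{background}.

Several of the ideas have antecedents. Passing to good reduction by uniformization and Hilbert's Theorem 90 is the strategy of \cite{GazII}; Lemma \ref{kummer} is a compressed form of it. Pushing out the Kummer sequence and asking for surjectivity on points occurs in Bloch's argument, as presented in \cite[Appendix A]{GazII}. The extension $X$ is a standard pushout, of the kind used in Serre's example of non-exactness of N\'eron models \cite[\S7.5]{BLR}. Tate's theorem is applied to the image of $s_n$ for elliptic curves in \cite{Hir}. Integral points and Lie algebras of N\'eron models are compared in \cite{LLR}, and tangent vectors are used to evaluate Brauer classes in \cite{BN}. We know of no earlier source for the implication (c)$\Rightarrow$(a) of Proposition \ref{key}.

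\subsection{Notation}
The field $k$ has ring of integers $\OO_k$, uniformizer $\pi$ and residue field $\kappa$. The letter $L$ denotes a finite extension of $k$ inside $\kb$, with maximal unramified extension $L^{\mathrm{ur}}$, and $\Gamma_L=\Gal(\kb/L)$. Script letters denote group schemes over $\OO_k$, and the corresponding italic letters denote their generic fibers. For a semi-abelian variety $G$ we write $\delta:G(L)\to H^1(L,G[n])$ for the Kummer map, so that
\begin{equation}\label{eq:kummer}
\delta G(L)=\ker\big(H^1(L,G[n])\to H^1(L,G(\kb))\big).
\end{equation}

\section{Background material}\label{background}

\subsection{Abelian schemes}
Let $\cB$ be an abelian scheme over $\OO_k$. By properness $\cB(\OO_L)=B(L)$. We use three further standard facts.
\begin{itemize}
\item[(A1)] If $\mathcal Y$ is a smooth $\OO_k$-scheme, every morphism from its generic fiber to $B$ extends to a morphism $\mathcal Y\to\cB$ \cite[\S1.2, Proposition 8]{BLR}.
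\item[(A2)] The schematic closure in $\cB[n]$ of a subgroup scheme of $B[n]$ is a finite flat subgroup scheme \cite[\S2.1]{Ray74}. The fppf quotient of $\cB$ by such a subgroup is an abelian scheme (see \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3} for its existence).
\item[(A3)] Every $\cB$-torsor over $\OO_L$ has an $\OO_L$-point, and $H^1(\Gal(L^{\mathrm{ur}}/L),B(L^{\mathrm{ur}}))=0$. This is Lang's theorem \cite{Lang} combined with Hensel's lemma; see \cite[I.3.8]{Milne}.
\end{itemize}

\subsection{The Raynaud extension}
An abelian variety $A$ over $k$ has \emph{split semistable reduction} if the special fiber of the identity component $\cA^\circ$ of its N\'eron model is an extension of an abelian variety by a split torus. The finite part $A[n]^f$ is then the generic fiber of the maximal finite subgroup scheme $\cA^\circ[n]^f$ of $\cA^\circ[n]$. The toric part $A[n]^t$ is the generic fiber of the subgroup $\cA^\circ[n]^t$ that lifts the $n$-torsion of the torus. We need only the following description of these objects.

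\begin{thm}[Uniformization; {\cite{Ray71}, \cite[Expos\'e IX, \S7]{SGA7}, \cite[III.7.3, III.8.1]{FC}}]\label{unif}
Let $A$ have split semistable reduction. There are an extension $0\to\mathcal S\to\mathcal E\to\cC\to0$ of an abelian scheme by a split torus over $\OO_k$, and an exact sequence of $\Gamma_k$-modules
\[0\longrightarrow\Lambda\longrightarrow E(\kb)\xrightarrow{\ u\ }A(\kb)\longrightarrow0,\]
where $\Lambda$ is a free abelian group of finite rank with trivial action. The map $u$ identifies $E[n]$ with $A[n]^f$ and $S[n]$ with $A[n]^t$. The resulting isomorphism $A[n]^f/A[n]^t\simeq C[n]$ extends to $\cA^\circ[n]^f/\cA^\circ[n]^t\simeq\cC[n]$.
\end{thm}

\subsection{The filtration of $G[n]$}\label{sec:fil}
Let $0\to T\to G\to A\to0$ be exact, with $T$ a split torus and $A$ as above. As in \cite{GazII}, $G[n]^f$ and $G[n]^t$ are the preimages in $G[n]$ of $A[n]^f$ and $A[n]^t$. We write
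\[\iota:G[n]^f\hookrightarrow G[n],\qquad \rho:G[n]^f\twoheadrightarrow C[n]\]
for the natural maps; the kernel of $\rho$ is $G[n]^t$. The finite part of $\Hom(G[n],\mu_n)$ is the annihilator of $G[n]^t$, and its toric part is the annihilator of $G[n]^f$. Their quotient is $\Hom(C[n],\mu_n)=C^\star[n]$. Its finite flat model is the Cartier dual $\cC^\star[n]$ of $\cC[n]$.

In the situation of Theorem \ref{main} we regard $g$ as a pairing $G_1[n]\times G_2[n]\to\mu_n$, and we write $\mu_n$ additively. Condition (1) then reads
\begin{equation}\label{eq:cond1}
g(G_1[n]^f,G_2[n]^t)=0\quad\text{and}\quad g(G_1[n]^t,G_2[n]^f)=0.
\end{equation}
When it holds, $\bar g$ is characterized by
\begin{equation}\label{eq:gbar}
g(x,y)=e(\bar g\rho x,\rho y)\qquad(x\in G_1[n]^f,\ y\in G_2[n]^f),
\end{equation}
where $e:C_2^\star[n]\times C_2[n]\to\mu_n$ is the Weil pairing.

\subsection{Tate duality}
Local class field theory gives isomorphisms $\inv_L:H^2(L,\mu_n)\to\Z/n$ satisfying $\inv_k\circ\Cor_{L/k}=\inv_L$. We use two theorems of Tate.
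\begin{itemize}
\item[(T1)] For a finite $\Gamma_L$-module $M$ killed by $n$, the cup product pairing of $H^i(L,M)$ with $H^{2-i}(L,\Hom(M,\mu_n))$ is perfect \cite[I.2.3]{Milne}.
\item[(T2)] For an abelian variety $B$ over $L$, the subgroup $\delta B^\star(L)\subset H^1(L,B^\star[n])$ is the exact annihilator of $\delta B(L)\subset H^1(L,B[n])$ (\cite{Tate57}; see also \cite[I, \S3]{Milne}).
\end{itemize}

\subsection{The Somekawa $K$-group and the Galois symbol}
The group $K(k;G_1,G_2)$ is generated by symbols $\{a_1,a_2\}_{L/k}$ with $a_i\in G_i(L)$, and $s_n\{a_1,a_2\}_{L/k}=\Cor_{L/k}(\delta a_1\cup\delta a_2)$; see \cite{Som}. The relations among symbols play no role here.

Write $\cup_g$ for the cup product with values in $H^2(L,\mu_n)$ defined by the pairing $g$. Since $g$ commutes with corestriction,
\[\langle s_n\{a_1,a_2\}_{L/k},\,g\rangle=\inv_L(\delta a_1\cup_g\delta a_2).\]
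We say that $g$ \emph{kills the symbols over $L$} if $\delta G_1(L)\cup_g\delta G_2(L)=0$. Thus $g$ annihilates $\img(s_n)$ if and only if it kills the symbols over every $L$.

\section{Proofs of the main results}

Two extensions of $k$ will serve as tests, one for each condition of Theorem \ref{main}:
\[L_1=k(\mu_n,G_1[n],G_2[n]),\qquad L_2=k(\sqrt\pi).\]

\subsection{Preliminary computations}
We first describe the Kummer classes of $G$ in terms of those of $C$.

\begin{lem}\label{kummer}
Let $G$ be as in \S\ref{sec:fil}, let $L/k$ be finite, and put
\[W=\{\xi\in H^1(L,G[n]^f):\rho_*\xi\in\delta C(L)\}.\]
Then $\iota_*W=\delta G(L)$ and $\rho_*W=\delta C(L)$.
\end{lem}

\begin{proof}
Consider the $\Gamma_k$-module $P=G(\kb)\times_{A(\kb)}E(\kb)$. It is an extension of $E(\kb)$ by $T(\kb)$, hence divisible. The two projections give exact sequences
\[0\to\Lambda\to P\to G(\kb)\to0,\qquad 0\to R\to P\to C(\kb)\to0,\]
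where $R$ is an extension of $S(\kb)$ by $T(\kb)$. We have $P[n]=G[n]\times_{A[n]}E[n]=G[n]^f$, and on $P[n]$ the two surjections restrict to $\iota$ and $\rho$.

Now $H^1(L,\Lambda)=\Hom_{\mathrm{cont}}(\Gamma_L,\Lambda)=0$, and $H^1(L,R)=0$ by Hilbert's Theorem 90. It follows that $P^{\Gamma_L}$ surjects onto both $G(L)$ and $C(L)$, and that $H^1(L,P)\to H^1(L,C(\kb))$ is injective. By this injectivity and \eqref{eq:kummer}, $W$ is the kernel of $H^1(L,P[n])\to H^1(L,P)$. In other words, $W$ is the image of the Kummer map $P^{\Gamma_L}\to H^1(L,P[n])$. Both assertions now follow from the two surjections and the functoriality of Kummer maps.
\end{proof}

\begin{lem}\label{toric}
If $g$ kills the symbols over $L_1$, then $g$ preserves the filtrations.
\end{lem}

\begin{proof}
Put $L=L_1$ and fix an isomorphism of $\Gamma_L$-modules $\mu_n\simeq\Z/n$. Let $\chi:\Gamma_L\to\Z/n$ be an unramified character of order $n$. By (T1) there is a character $\psi:\Gamma_L\to\Z/n$ with $\inv_L(\chi\cup\psi)=1$.

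Let $x\in G_1[n]^f$ and $y\in G_2[n]^t$. These points are fixed by $\Gamma_L$, so $\chi x:\sigma\mapsto\chi(\sigma)x$ and $\psi y:\sigma\mapsto\psi(\sigma)y$ are cocycles. The class $\rho_*(\chi x)$ is unramified, so it lies in $\delta C_1(L)$ by (A3) and \eqref{eq:kummer}. The class $\rho_*(\psi y)$ is zero. Lemma \ref{kummer} therefore gives $\chi x\in\delta G_1(L)$ and $\psi y\in\delta G_2(L)$. By hypothesis,
\[0=\inv_L(\chi x\cup_g\psi y)=g(x,y)\,\inv_L(\chi\cup\psi)=g(x,y).\]
This is the first half of \eqref{eq:cond1}. Exchanging $G_1$ and $G_2$ gives the second.
\end{proof}

\subsection{The case of good reduction}

\begin{prop}\label{key}
Let $\cA,\cB$ be abelian schemes over $\OO_k$ and let $h:A[n]\to B[n]$ be a homomorphism of $\Gamma_k$-modules. The following are equivalent.
\begin{enumerate}
\item[(a)] $h$ extends to a homomorphism $\cA[n]\to\cB[n]$.
\item[(b)] $h_*\delta A(L)\subset\delta B(L)$ for every finite extension $L/k$.
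\item[(c)] $h_*\delta A(L)\subset\delta B(L)$ for $L=k(\sqrt\pi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cN\subset\cA[n]\times\cB[n]$ be the schematic closure of the graph of $-h$. By (A2), $\cX=(\cA\times\cB)/\cN$ is an abelian scheme. Writing $[a,b]$ for the class of $(a,b)$, define homomorphisms
\[\alpha:\cA\to\cX,\ \ a\mapsto[a,0];\qquad j:\cB\to\cX,\ \ b\mapsto[0,b];\qquad q:\cX\to\cA,\ \ [a,b]\mapsto na.\]
On generic fibers this is the pushout of the Kummer sequence along $h$. That is, we have a commutative diagram with exact rows
\[
\begin{tikzcd}
0\ar{r}&A[n]\ar{r}\ar{d}{h}&A\ar{r}{n}\ar{d}{\alpha}&A\ar{r}\ar[equal]{d}&0\\
0\ar{r}&B\ar{r}{j}&X\ar{r}{q}&A\ar{r}&0.
\end{tikzcd}
\]
The connecting map $A(L)\to H^1(L,B(\kb))$ of the lower row is thus $h_*\delta$ followed by $H^1(L,B[n])\to H^1(L,B(\kb))$. By \eqref{eq:kummer},
\begin{equation}\label{eq:onto}
h_*\delta A(L)\subset\delta B(L)\quad\Longleftrightarrow\quad q:\cX(\OO_L)\to\cA(\OO_L)\text{ is surjective}.
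\end{equation}

\smallskip
\noindent(a)$\Rightarrow$(b). Let $\tilde h$ extend $h$. The graph of $-\tilde h$ is closed and flat, so it equals $\cN$. Hence $\cA[n]\times\cB$ is the direct sum of $\cN$ and $0\times\cB$, and $0\to\cB\to\cX\to\cA\to0$ is an exact sequence of fppf sheaves over $\OO_k$. The fiber of $q$ over a point of $\cA(\OO_L)$ is then a $\cB$-torsor, which has an $\OO_L$-point by (A3). Now apply \eqref{eq:onto}.

\smallskip
\noindent(b)$\Rightarrow$(c) is trivial.

\smallskip
\noindent(c)$\Rightarrow$(a). For $L=k(\sqrt\pi)$ we have $\OO_L=\OO_k[t]/(t^2-\pi)$. Therefore, as $\OO_k$-algebras,
\[\OO_L/\pi\OO_L=\kappa[\varepsilon],\qquad\varepsilon^2=0.\]
Since $\cA$ is smooth, $\cA(\OO_L)\to\cA(\kappa[\varepsilon])$ is surjective by Hensel's lemma. Together with \eqref{eq:onto}, this shows that $q:\cX(\kappa[\varepsilon])\to\cA(\kappa[\varepsilon])$ is surjective. This map is the direct sum of $\cX(\kappa)\to\cA(\kappa)$ and $\Lie\cX_\kappa\to\Lie\cA_\kappa$. So $q$ is surjective on the Lie algebras of the special fibers. It is also surjective on the Lie algebras of the generic fibers, because $q\alpha=n$.

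A homomorphism of smooth groups over a field which is surjective on Lie algebras is smooth. Thus $q$ is smooth on both fibers, and it is smooth because $\cX$ is flat over $\OO_k$ \cite[17.8.2]{EGA}. In particular $\cK=\ker q$ is smooth over $\OO_k$. Its generic fiber is $j(B)$, so by (A1) the isomorphism $j^{-1}:j(B)\to B$ extends to a morphism $r:\cK\to\cB$.

Since $q\alpha=n$, the map $\alpha$ sends $\cA[n]$ into $\cK$. By the diagram, the composite
\[\tilde h:\cA[n]\xrightarrow{\ \alpha\ }\cK\xrightarrow{\ r\ }\cB\]
has generic fiber $h$. As $\cA[n]$ is flat and $\cB$ is separated, additivity of $\tilde h$ can be checked on the generic fiber. So $\tilde h$ is a homomorphism, and its image then lies in $\cB[n]$.
\end{proof}

In view of (T2), the equivalence of (a) and (b) is the theorem of Example \ref{ex:good}, now for all $p$.

\subsection{The case of semi-abelian varieties}

\begin{proof}[Proof of Theorem \ref{main}]
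By Lemma \ref{toric}, every $g$ that annihilates $\img(s_n)$ satisfies (1). So we assume (1), and show that $g$ annihilates $\img(s_n)$ if and only if (2) holds.

Fix $L$, and let $W_i$ be the group attached to $G_i$ in Lemma \ref{kummer}. For $\xi_i\in W_i$, formula \eqref{eq:gbar} gives
\[\iota_*\xi_1\cup_g\iota_*\xi_2=\bar g_*\rho_*\xi_1\cup_e\rho_*\xi_2.\]
As $\xi_i$ runs through $W_i$, the class $\iota_*\xi_i$ runs through $\delta G_i(L)$ and $\rho_*\xi_i$ runs through $\delta C_i(L)$. Hence $g$ kills the symbols over $L$ if and only if $\bar g_*\delta C_1(L)$ is orthogonal to $\delta C_2(L)$. By (T2),
\begin{equation}\label{eq:final}
g\text{ kills the symbols over }L\quad\Longleftrightarrow\quad\bar g_*\delta C_1(L)\subset\delta C_2^\star(L).
\end{equation}
By Proposition \ref{key}, applied to $\cC_1$, $\cC_2^\star$ and $\bar g$, the right side holds for every $L$ if and only if (2) holds.
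\end{proof}

\section{Applications}

We keep the hypotheses of Theorem \ref{main}.

\subsection{Generators of the image}

\begin{cor}\label{generators}
The image of $s_n$ is generated by the classes $s_n\{a_1,a_2\}_{L/k}$ with $a_i\in G_i(L)$, where $L=k(\mu_n,G_1[n],G_2[n])$ or $L=k(\sqrt\pi)$. If $G_1$ and $G_2$ are abelian varieties with good reduction, the classes with $L=k(\sqrt\pi)$ suffice.
\end{cor}

\begin{proof}
By (T1) it is enough to show that a homomorphism $g$ which annihilates these classes annihilates $\img(s_n)$. Such a $g$ satisfies (1) by Lemma \ref{toric}. It satisfies (2) by \eqref{eq:final} for $L=L_2$ and the implication (c)$\Rightarrow$(a) of Proposition \ref{key}. So Theorem \ref{main} applies. For abelian varieties with good reduction the toric parts vanish, so \eqref{eq:cond1} is automatic and Lemma \ref{toric} is not needed.
\end{proof}

\subsection{Bloch's surjectivity theorem}
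The following result is an input to the proof in \cite{GazII}. For Jacobians it is due to Bloch \cite{Bloch}, and it is extended to the present generality in \cite[\S3.1 and Appendix A]{GazII}. Here it is a special case of Lemma \ref{toric}.

\begin{cor}
If $A_1$ has good reduction and $G_2$ is a split torus, then $s_n$ is surjective.
\end{cor}

\begin{proof}
We have $G_1[n]^f=G_1[n]$ and $G_2[n]^t=G_2[n]$. By Lemma \ref{toric} and \eqref{eq:cond1}, only $g=0$ annihilates $\img(s_n)$.
\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[ANP]{ANP} E. Ambrosi, R. Newton and M. Pagano, \emph{Wild Brauer classes via prismatic cohomology}, arXiv:2509.22025.

\bibitem[Bl]{Bloch} S. Bloch, \emph{Algebraic $K$-theory and classfield theory for arithmetic surfaces}, Ann. of Math. 114 (1981), 229--265.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

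\bibitem[BN]{BN} M. Bright and R. Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. 234 (2023), 819--891.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Ga1]{GazI} E. Gazaki, \emph{A finer Tate duality theorem for local Galois symbols}, J. Algebra 509 (2018), 337--385; arXiv:1703.06974.

\bibitem[Ga2]{GazII} E. Gazaki, \emph{A Tate duality theorem for local Galois symbols II; The semi-abelian case}, arXiv:1808.05680.

\bibitem[Hi]{Hir} T. Hiranouchi, \emph{On the Galois symbol map for the self-product of an elliptic curve with good supersingular reduction}, arXiv:2612.13266.

\bibitem[La]{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. 78 (1956), 555--563.

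\bibitem[LLR]{LLR} Q. Liu, D. Lorenzini and M. Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. 157 (2004), 455--518.

\bibitem[Mi]{Milne} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[Ra1]{Ray71} M. Raynaud, \emph{Vari\'et\'es ab\'eliennes et g\'eom\'etrie rigide}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1, 473--477.

\bibitem[Ra2]{Ray74} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem[Sa]{Saito} S. Saito, \emph{Class field theory for curves over local fields}, J. Number Theory 21 (1985), 44--80.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

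\bibitem[So]{Som} M. Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian varieties}, $K$-Theory 4 (1990), 105--119.

\bibitem[Ta1]{Tate57} J. Tate, \emph{WC-groups over $p$-adic fields}, S\'eminaire Bourbaki 1957/58, Expos\'e 156.

\bibitem[Ta2]{Tate76} J. Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. 36 (1976), 257--274.

\end{thebibliography}

\end{document}
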